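\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{thmtools}
\usepackage{thm-restate}

\declaretheorem[numberwithin=section]{theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathsf{Z}_2}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\res}{\mathord{\upharpoonright}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Th}{Th}

\begin{document}

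\title{Categoricity and semantic incompleteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 03F35, 03C62; Secondary 03E35, 03F40}

\begin{abstract}
We study semantic incompleteness for theories whose axioms are not assumed to be definable. We prove in $\ZFC$ that full second order arithmetic has a complete extension with exactly one $\omega$-model, and that this model can be taken to be a $\beta$-model. Thus the classical theorems of Mostowski--Suzuki and Keisler, which use the choice scheme to produce ill-founded and uncountable $\omega$-models, both fail without it. We then answer a question of Lutz and Walsh: must a theory with a $\beta_n$-model have one that is not a $\beta_{n+1}$-model? The answer is no for $n=1$. It is independent of $\ZFC$ for $n=2$ and, granting large cardinals, for every $n\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

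How far can a theory pin down its own $\omega$-models if there is no bound on the complexity of its axioms? We consider this question for extensions of $\Z$, the theory of second order arithmetic with induction and the full comprehension scheme. Our main result is that such a theory can determine its $\omega$-models completely:

\begin{restatable}{theorem}{main}
\label{thm-main}
There is a complete extension of $\Z$ that has exactly one $\omega$-model. This model is a countable $\beta$-model.
\end{restatable}

By the Gandy--Kreisel--Tait theorem \cite{GKT}, no arithmetically axiomatized extension of $\Z$ has a unique $\omega$-model. Neither does any extension, however complicated, that contains the choice scheme $\AC$, that is, all formulas $\forall n\exists X\varphi(n,X)\to\exists Y\forall n\,\varphi(n,Y_n)$. This follows from either half of the next theorem, which combines results from \cite{MS} and \cite{Keisler}.

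\begin{theorem}[Mostowski--Suzuki, Keisler]
\label{thm-classical}
Let $T$ be an extension of $\Z+\AC$ that has an $\omega$-model. Then $T$ has an $\omega$-model that is not a $\beta$-model, and $T$ has an uncountable $\omega$-model.
\end{theorem}

Theorem \ref{thm-main} shows that both halves need $\AC$. For the second half, one extra axiom already gives a counterexample:

\begin{restatable}{theorem}{countable}
\label{thm-countable}
There is a sentence $\chi$ such that $\Z+\chi$ has a $\beta$-model but no uncountable $\omega$-model.
\end{restatable}

The idea of the proof is as follows. It is enough to find a $\beta$-model of $\Z$ in which every real is definable and which has no proper elementary extension to an $\omega$-model. A set of reals that is countable in the model cannot grow in such an extension. Neither can the union of a definable sequence of sets that cannot grow. So we build a model whose reals are exhausted by iterated definable unions of countable sets, and we use a form of Jensen coding to make this decomposition definable.

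The difficulty is comprehension. In a model of $\Z$, every definable sequence of reals is coded by a real. So neither the definitions of the individual reals nor the parameters used in the decomposition can be available uniformly. We hide the former in the ranks of well-founded trees. We index the latter by the leaves of a tree with no root, in which all leaves look alike.

We were led to these results by a question of Lutz and Walsh \cite[\S4.1]{LW}. For $n\geq1$, consider the statement
\begin{quote}
$\Sep_n$: every theory in the language of second order arithmetic that has a $\beta_n$-model has a $\beta_n$-model that is not a $\beta_{n+1}$-model.
\end{quote}
(A $\beta_n$-model is an $\omega$-model that is correct about $\Sigma^1_n$ formulas with parameters from the model, and a $\beta$-model is a $\beta_1$-model.) Extending work of Mummert and Simpson \cite{MuS}, they proved this for $\Sigma^1_n$ axiomatized theories, and they asked whether it holds in general. Theorem \ref{thm-main} refutes the analogous statement for $\omega$-models, even for extensions of $\Z$. For $\beta_n$-models the answer depends on $n$ and on the universe of sets:

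\begin{restatable}{theorem}{separation}
\label{thm-sep}
\leavevmode
\begin{enumerate}
\item $\Sep_1$ is false. If $V=L$ or projective determinacy holds, then $\Sep_n$ is false for every $n$.
\item $\Sep_2$ holds in a $\sigma$-centered forcing extension of $L$. Hence it is independent of $\ZFC$.
\item For each $n\geq3$, $\Sep_n$ is consistent with $\ZFC$, relative to $n-2$ Woodin cardinals with a measurable cardinal above them.
\end{enumerate}
\end{restatable}

We discuss earlier work in \S\ref{sec-related}. Theorems \ref{thm-main} and \ref{thm-countable} are proved in \S\ref{sec-main}. Theorem \ref{thm-sep} is proved in \S\ref{sec-sep}, which can be read independently.

\section{Definability \& Choice}
\label{sec-related}

There are two classical ways to show that a theory has unintended models. One needs a definition of the theory and the other needs the choice scheme.

\subsection{Incompleteness via definability}

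Steel \cite{Steel75} proved a version of the second incompleteness theorem for $\omega$-models of arithmetically axiomatized theories. Mummert and Simpson \cite{MuS} proved one for $\beta_n$-models of recursively axiomatized theories. Lutz and Walsh \cite{LW} derived the latter from the well-foundedness of the hyperjump hierarchy and extended it to $\Sigma^1_n$ axiomatized theories. Suzuki and Yokoyama \cite{SY} have since given a common proof of these theorems, which also covers $\Pi^1_{n+1}$ definable theories.

In each case one obtains a model of $T$ which wrongly believes that $T$ has no model of the relevant kind, so the model must be able to refer to $T$. Lutz and Walsh note that it is enough for $T$ to be an element of the model. None of this applies to an arbitrary theory.

\subsection{Incompleteness via choice}

Theorem \ref{thm-classical} is proved by omitting types, and the complexity of $T$ plays no role. What matters is a pigeonhole principle supplied by $\AC$, such as the statement that a definable countable union of countable sets is countable. See \cite{AM} for a survey of the early work on these models.

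The Feferman--Levy model shows that $\Z$ does not prove $\AC$; see \cite[\S VII.6]{Simpson}, and \cite{FGK} for further separations of choice principles. As far as we know, it was not known whether either half of Theorem \ref{thm-classical} holds for $\Z$ alone.

Making every real definable does not suffice for Theorem \ref{thm-main}. The minimum $\beta$-model of $\Z$ has this property, but it satisfies $\AC$. For fragments of $\Z$, categoricity can be had cheaply from the axiom ``every real is $\Sigma^1_k$ definable'' (Proposition \ref{prop-basis}). But $\Z$ refutes each of these axioms by diagonalization.

\subsection{Sources of the techniques}

Our forcing uses the almost disjoint coding of Jensen and Solovay \cite{JS}, applied at successive cardinals as in Jensen's coding theorem \cite{BJW}. The idea of making a real definable by adding another real that destroys a pattern of constructible objects is familiar from the work of David \cite{David} and S.~Friedman \cite{Friedman}. We also use Laver's term forcing (see \cite{Cummings}). Lemmas \ref{lem-trees} and \ref{lem-hiding} adapt the retagging argument from Steel's forcing with tagged trees \cite{Steel78}. The main new ingredient is the rootless tree of codes, together with the automorphism argument that yields comprehension.

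The forcing in \S\ref{sec-sep} is a relative of Jensen's forcing for a $\Pi^1_2$ singleton \cite{Jensen} and of its translation invariant version due to Kanovei and Lyubetsky \cite{KL}. Composing a coherent sequence with a Cohen real is an idea of Todor\v{c}evi\'c \cite{Todorcevic}.

\section{The Main Theorem}
\label{sec-main}

\subsection{Outline of proof}

Our model will be generated, under relative constructibility, by a set $Y$ of reals that we call generators. Each generator $y$ has a set of successors, which are again generators. A successor of $y$ collapses a pattern of cardinals of $L$ that encodes $y$. No other patterns of this kind are collapsed, and so $Y$ is definable.

The successors of $y$ are built from reals attached to the leaves of a tree with no root. From any one leaf we can define a sequence of countable sets that exhausts them, by moving up the tree. This rules out proper elementary extensions to $\omega$-models. But the model cannot choose a leaf for many generators at once, since the trees for different generators can be permuted independently. All of the trees come from a single generic object, which is a function of $y$. This keeps the information at the top of the trees from defining new reals.

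To make every real definable, we write the $n$th real of the model into the ranks of certain well-founded trees. These ranks are at least $\omega\cdot n$. A formula with $k$ nested set quantifiers will then be sensitive to only the first $k$ of the reals, together with finitely many bits of the others.

\subsection{Useful facts}

We identify subsets of $\omega$ with elements of $2^\omega$, and an $\omega$-model with its set of reals. Fix a countable transitive model $W$ of a large finite fragment of $\ZFC+V=L$. As usual we argue as though it satisfied $\ZFC$. Throughout this section $\aleph_j$ means $\aleph_j^W$, and $\lambda=\sup_j\aleph_j$. The following objects are defined in $W$.

Let $I_j$ be the set of functions $t\colon\omega\setminus j\to\omega$ that take only finitely many nonzero values, counted with repetition, and let $I=\bigcup_jI_j$. A node $t\in I_j$ has \emph{height} $j$ and \emph{parent} $t^+=t\res(\omega\setminus(j+1))$. The nodes of height $0$ are \emph{leaves}, and every other node has infinitely many children. The zero functions $o_j\in I_j$ form the \emph{spine}. Let $B_m$ consist of $o_m$ and its descendants. Then $I=\bigcup_mB_m$, so each automorphism of $I$ maps $B_m$ onto itself for all large $m$.

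For each $j$, let $\langle A^j_z:z\in\aleph_{j+1}\times\aleph_{j+1}\rangle$ be the constructibly least sequence of unbounded subsets of $\aleph_j$ with pairwise bounded intersections. Fix a recursive injection $\sigma\mapsto j(\sigma)$ from $2^{<\omega}$ into the odd numbers, and put $\kappa_\sigma=\aleph_{j(\sigma)+1}$. For a real $a$, let
\[
\nu_j(a)=\begin{cases}\aleph_{j+1}&\text{if $j=j(\sigma)$ for some $\sigma\subset a$,}\\ 2&\text{otherwise.}\end{cases}
\]

\begin{definition}
Let $a$ be a Cohen real over $W$. The forcing $\bQ(a)$ is defined in $W[a]$. A condition $p$ assigns to each $j$ and each $t\in I_j$ a pair $(f^p_t,Z^p_t)$ such that:
\begin{enumerate}
\item $f^p_t$ is a function from an ordinal below $\aleph_j$ into $\nu_j(a)$;
\item $Z^p_t$ is a set of fewer than $\aleph_j$ pairs $(\xi,\eta)$ with $\xi,\eta\in\dom f^p_{t^+}$ and $f^p_{t^+}(\xi)<f^p_{t^+}(\eta)$;
\item the \emph{support} $\{t:(f^p_t,Z^p_t)\neq(\emptyset,\emptyset)\}$ has only finitely many nodes off the spine.
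\end{enumerate}
A function $f$ \emph{obeys} $p$ at $t\in I_j$ if $f\supseteq f^p_t$ and $f(\beta)=0$ whenever $\beta\in\dom f\setminus\dom f^p_t$ and $\beta\in A^j_z$ for some $z\in Z^p_t$. We put $q\leq p$ if, for every $t$, $f^q_t$ obeys $p$ at $t$ and $Z^q_t\supseteq Z^p_t$.
\end{definition}

Two conditions are compatible just in case at each node some function obeys both. In that case their coordinatewise union extends both.

\begin{definition}
Let $\dot a$ name the generic real for Cohen forcing. The forcing $\bT\in W$ consists of the Cohen names $p$, of hereditary size at most $\lambda$, for conditions in $\bQ(\dot a)$ whose support off the spine is forced to lie in a fixed finite set. We put $q\leq p$ if the trivial Cohen condition forces this.
\end{definition}

Let $H\subseteq\bT$ be generic over $W$. Let $a$ be \emph{any} Cohen real over $W$; it may depend on $H$. The values $p^a$ of the names $p\in H$ form a directed subset of $\bQ(a)$. Put
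\[
f^a_t=\bigcup_{p\in H}f^{p^a}_t,\qquad s^a_t=\{\beta:f^a_t(\beta)\neq0\}.
\]
Then $f^a_t$ obeys $p^a$ at $t$ for every $p\in H$. If $t$ is a leaf, $s^a_t$ is a real.

\begin{lemma}
\label{lem-generic}
Let $a$ be a Cohen real over $W$ and let $t\in I_j$.
\begin{enumerate}
\item $f^a_t$ maps $\aleph_j$ onto $\nu_j(a)$.
\item $f^a_{t^+}(\xi)<f^a_{t^+}(\eta)$ if and only if $s^a_t\cap A^j_{(\xi,\eta)}$ is bounded in $\aleph_j$.
\item If $u\in I_j$ and $u\neq t$, then $s^a_u\neq s^a_t$.
\item Every $\xi<\aleph_j$ is $\min s^a_u$ for some child $u$ of $o_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We give density arguments in $\bQ(a)$. Each changes a condition only at finitely many nodes, which can be chosen independently of $a$. So by the maximum principle each can be carried out on names, and gives a dense subset of $\bT$.

Any $f^p_t$ can be extended by zeros. If $z\notin Z^p_t$, then by regularity all large $\beta\in A^j_z$ lie outside $\bigcup\{A^j_{z'}:z'\in Z^p_t\}$, and we may give $f_t(\beta)$ any value below $\nu_j(a)$. This yields (1) and (3). For (2), first put $\xi,\eta$ into $\dom f^p_{t^+}$. If the inequality holds, add $(\xi,\eta)$ to $Z^p_t$. If it fails, then $(\xi,\eta)\notin Z^p_t$, and we can put an arbitrarily large element of $A^j_{(\xi,\eta)}$ into $s_t$. For (4), use a child outside the support.
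\end{proof}

By (1) and (2), $f^a_{t^+}$ is the rank function of a relation that can be read off from $s^a_t$. So if $t$ is a leaf, then $W[s^a_t]$ contains $f^a_u$ for every ancestor $u$ of $t$. In particular,
\begin{equation}
\label{eq-collapse}
\text{if $t$ is a leaf and $\sigma\subset a$, then $\kappa_\sigma$ is not a cardinal in $W[s^a_t]$.}
\end{equation}
For a real $s$, define $D_0(s)=s$ and
\[
D_{j+1}(s)=\{\eta<\aleph_{j+1}:\exists\xi\ (D_j(s)\cap A^j_{(\xi,\eta)}\text{ is bounded})\}.
\]
If $t$ is a leaf and $u$ is its ancestor of height $j$, then $D_j(s^a_t)=s^a_u$.

The letter $b$ will denote an element of the Cohen algebra of $W$, and $a\in b$ means that $b$ is in the generic filter given by $a$. For an automorphism $\pi\in W$ of $I$, let $\pi_b(p)$ be the name that equals $\pi(p)$ on $b$ and equals $p$ off $b$. Then $\pi_b$ is an automorphism of $\bT$. Replacing $H$ by $\pi_b[H]$ permutes the functions $f^a_t$ according to $\pi$ when $a\in b$, and does not change them when $a\notin b$.

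For $b\neq0$, let $\bT^b_j$ consist of the $p\in\bT$ whose support is forced to lie in the union of $B_j$ and the spine, with $q\leq p$ if $b$ forces this. Restriction to these nodes is a projection of $\bT$ onto $\bT^b_j$: an extension of the restriction of $p$ can be amalgamated with $p$ by using $p$ off $b$ and at the remaining nodes. We write $\bT_j$ when $b=1$. The \emph{upper part} of $p\in\bT^b_j$ is its restriction to $\{o_i:i>j\}$.

\begin{lemma}
\label{lem-factor}
Suppose that $j\geq1$, that $b$ forces $\nu_j(\dot a)=2$, and that $\bA'$ is a countable forcing. Then $\bT^b_j\times\bA'$ factors into two steps. The first adds the generic filter of upper parts and adds no $\aleph_j$-sequences of elements of $W$. The second, consisting of the conditions with upper part in that filter, has the $\aleph_{j+1}$-chain condition. In particular $\aleph_{j+1}$ is preserved.
\end{lemma}

\begin{proof}
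The upper part of a condition can be extended without changing the rest, so passing to upper parts is a projection. A descending sequence of upper parts of length at most $\aleph_j$ is bounded below by a name for its coordinatewise union.

The \emph{stem} of $p$ is its restriction to $B_j$, with $Z^p_{o_j}$ deleted. Since $b$ forces $\nu_j(\dot a)=2$, it forces the stem to have hereditary size less than $\aleph_j$. Cohen forcing is countable and $\mathsf{GCH}$ holds, so up to forced equality there are only $\aleph_j$ stems. Two conditions of the second step with the same stem and the same component in $\bA'$ are compatible: take a common extension of their upper parts in the filter, and the union of their sets $Z_{o_j}$.
\end{proof}

We also need a fact about well-founded trees. For $\alpha<\omega^2$, let $R_\alpha$ be the tree of sequences $((\alpha_1,n_1),\dots,(\alpha_h,n_h))$ with $\alpha>\alpha_1>\dots>\alpha_h$ and $n_i<\omega$. Such a node has rank $\alpha_h$, and the root has rank $\alpha$. Let $R^h_\alpha$ be the set of nodes of length at most $h$, with their ranks from $R_\alpha$.

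\begin{lemma}
\label{lem-trees}
If $\min(\alpha,\omega k+h)=\min(\beta,\omega k+h)$, then some isomorphism from $R^h_\alpha$ to $R^h_\beta$ preserves $\min(\rank,\omega k)$.
\end{lemma}

\begin{proof}
We use induction on $h$. The case $h=0$ is trivial. For $h+1$, either $\alpha=\beta$ or both exceed $\omega k+h$. In the latter case, for each $\gamma\leq\omega k+h$, both roots have infinitely many children with $\min(\rank,\omega k+h)=\gamma$. Match these and apply the induction hypothesis.
\end{proof}

\subsection{The model}

Fix a recursive bijective pairing function with $\langle n,i\rangle\geq n$, and for a real $c$ put $c_n(i)=c(\langle n,i\rangle)$. For $e=\langle n,i\rangle$ and $\varepsilon<2$, let $F(e,\varepsilon)$ be a copy of $R_{\omega(n+\varepsilon)}$. A node of length $h$ in this tree has \emph{level} $e+h$. Let $F$ be the disjoint union of all these trees. For any real $c$, let $F_c=\bigcup_eF(e,c(e))$, and let $F^m_c$ be the set of its nodes of level at most $m$. Note that $F^m_c$ depends only on $c\res(m+1)$, so it belongs to $W$.

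Let $\bA$ be the finite support product that adds a Cohen real $r_v$ for each node $v\in F$ other than the roots, and a perfect tree $P\subseteq2^{<\omega}$. Conditions for $P$ are finite trees whose maximal nodes have equal length, ordered by end extension. Thus $\bA$ is countable. By density, every branch of $P$ is a Cohen real over $W$. Let $\tau$ be the order preserving homeomorphism from $2^\omega$ onto the branches of $P$. The \emph{label} $\ell(v)$ of $v\in F(e,\varepsilon)$ consists of $e$ and the sequence of reals $r_u$ along the path from the root to $v$.

We write a filter on $\bT\times\bA$ that is generic over $W$ as $G=(H,P,r)$. Tuples are coded recursively by reals that are not eventually zero.

\begin{definition}
Let $G$ be generic and let $c$ be any real. The set $Y_c(G)$ of \emph{generators} is defined by the following clauses.
\begin{enumerate}
\item Every eventually zero real is a \emph{trivial} generator. It has depth $0$.
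\item If $\langle v_i\rangle_{i<\omega}\in W$ is a sequence in $F^m_c$, then $\langle0,m,\langle\ell(v_i)\rangle_{i<\omega}\rangle$ is a \emph{basic} generator of level $m$. It has depth $0$.
\item If $y$ is a generator of depth $h$ and $\langle t_i\rangle_{i<\omega}\in W$ is a sequence of leaves contained in some $B_m$, then $\langle h+1,y,\langle s^{\tau(y)}_{t_i}\rangle_{i<\omega}\rangle$ is a generator of depth $h+1$. We call it a \emph{successor} of $y$, and we call the reals $s^{\tau(y)}_{t_i}$ its \emph{entries}.
\end{enumerate}
Let $\M_c(G)$ be the set of reals that belong to $W[P,Y_0]$ for some finite $Y_0\subseteq Y_c(G)$. Define $\M^m_c(G)$ in the same way, but allowing in clause (2) only levels up to $m$.
\end{definition}

The data used to build a generator, namely a trivial real or a pair $(m,\langle v_i\rangle)$ followed by finitely many sequences of leaves, form an element of $W$. We call it the \emph{address} of the generator. By Lemma \ref{lem-generic}, if $y^*$ is a successor of $y$ that lists all the leaves of $B_m$, then $\langle f^{\tau(y)}_t:t\in B_m\rangle\in W[y^*]$.

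\begin{remark}
\label{rem-invariance}
For every $c$, the sets $\M_c(G)$ and $\M^m_c(G)$ are unchanged if we apply an automorphism $\pi_b$ to $H$, since each $y$ keeps the same set of successors. They are also unchanged if we permute the $r_v$ by an automorphism of $F$ in $W$ that fixes the roots. Moreover, such automorphisms can fix $F^m_c$ pointwise and move any finite set of the remaining non-root nodes off any given finite set. Indeed, every non-root node has infinitely many siblings of the same rank.
\end{remark}

The next lemma says that formulas of bounded complexity see little of $c$. The \emph{depth} of a formula is the nesting depth of its set quantifiers. A \emph{$k$-isomorphism} from $F^m_c$ to $F^m_{c'}$ is an isomorphism of forests that belongs to $W$ and preserves levels and $\min(\rank,\omega k)$.

\begin{lemma}
\label{lem-hiding}
Let $G=(H,P,r)$ and $G'=(H,P,r')$ be generic and let $c,c'$ be reals. Suppose that $\vartheta\colon F^m_c\to F^m_{c'}$ is a $k$-isomorphism with $r'_{\vartheta(v)}=r_v$ for all non-root $v\in F^m_c$. Suppose also that for all $n<k$,
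\[
c_n=c'_n\in U:=W[H,P,r\res F^m_c].
\]
Then $\M_c(G)$ and $\M_{c'}(G')$ satisfy the same formulas of depth at most $k$ with parameters from $\M^m_c(G)=\M^m_{c'}(G')$.
\end{lemma}

\begin{proof}
The two sets of parameters are equal because they have the same generators, and they are contained in $U$. We use induction on $k$, the case $k=0$ being trivial. Assume the hypotheses for $k+1$. By symmetry it suffices to transfer a formula $\exists x\,\psi(x,z)$, with $\psi$ of depth at most $k$, from $\M_c(G)$ to $\M_{c'}(G')$. Choose $l\geq m$ such that there is a witness in $\M^l_c(G)$. Let $\Psi(G,c)$ be the statement
\[
\text{there is $x\in\M^l_c(G)$ such that $\M_c(G)\vDash\psi(x,z)$.}
\]

Let $d$ agree with $c'$ at all $e\leq l$ and at all $\langle n,i\rangle$ with $n<k$, and let it be zero elsewhere. Then $d\in U$ and $F^l_d=F^l_{c'}$. We claim that $\vartheta$ extends to a $k$-isomorphism $\vartheta'\colon F^l_c\to F^l_d$. The ranks of a node of level $m$ and its image are either equal or both at least $\omega(k+1)$. The same holds for the two roots of level $e=\langle n,i\rangle\in(m,l]$, since either $n\leq k$ and $c(e)=c'(e)$, or else $n\geq k+1$. So Lemma \ref{lem-trees}, applied in $W$, gives $\vartheta'$.

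Permute the reals $r_v$ by a permutation in $W$ to get a generic $G''=(H,P,r'')$ with $r''_{\vartheta'(v)}=r_v$ on $F^l_c$. The induction hypothesis gives $\Psi(G'',d)$.

Now $r'$ and $r''$ agree on $F^m_d$, and in both cases the remaining coordinates are generic over $U$. The statement $\Psi(\cdot,d)$ has parameters in $U$. By Remark \ref{rem-invariance} it is decided by the trivial condition of the forcing that adds those coordinates. So $\Psi(G',d)$ holds. Finally, the induction hypothesis for the identity map on $F^l_d$ gives $\Psi(G',c')$.
\end{proof}

\subsection{Proof of the main theorem}

\leavevmode

\main*

\begin{proof}
Fix a generic $G=(H,P,r)$. The countable set $\M^{n-1}_c(G)$ depends only on $c\res n$, and hence only on $c_0,\dots,c_{n-1}$. So we can define $c$ by recursion, taking $c_0=\emptyset$ and choosing $c_n\in\M^{n-1}_c(G)$, with bookkeeping to ensure that
\[
\M_c(G)=\{c_n:n<\omega\}.
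\]
Put $\M=\M_c(G)$ and $Y=Y_c(G)$. As a directed union of the reals of transitive models, $\M$ is a $\beta$-model. We will show that it is the only $\omega$-model of its theory, and then that it satisfies $\Z$. Say that a set of reals is \emph{countable in $\M$} if it is contained in the set of columns of a real in $\M$. Say that $Y_0\subseteq Y$ is \emph{closed} if it contains $y$ whenever it contains a successor of $y$.

\begin{claim}
\label{claim-cardinals}
Let $Y_0\subseteq Y$ be finite and closed. For all but finitely many $\sigma$, if $\sigma$ is not an initial segment of $\tau(y)$ for any $y\in Y_0$, then $\kappa_\sigma$ is a cardinal in $W[P,Y_0]$.
\end{claim}

Let $\sigma$ be as stated, nonempty, and with $j=j(\sigma)$ so large that all leaves in the addresses of members of $Y_0$ lie in $B_j$. Let $b$ be the Boolean value of $\sigma\not\subset\dot a$. For $a\in b$, the functions $f^a_t$ with $t\in B_j$ can be computed from $a$ and the filter that $H$ induces on $\bT^b_j$. By induction on depth, every member of $Y_0$ therefore lies in the extension of $W$ by $\bT^b_j\times\bA$. By Lemma \ref{lem-factor}, $\kappa_\sigma$ is a cardinal there.

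\begin{claim}
\label{claim-Y}
For each $x\in\M$, the reals of $W[x]$ are countable in $\M$. Moreover $P$ and $Y$ are definable in $\M$ without parameters.
\end{claim}

By Claim \ref{claim-cardinals}, $\lambda$ is a limit of cardinals of $W[x]$. By condensation, every bounded subset of $\lambda$ in $W[x]$ lies in $L_\lambda[x]$, and the reals of $W[x]$ lie in $L_\alpha[x]$ for some $\alpha<\lambda$. By Lemma \ref{lem-generic}(4), every $\alpha<\lambda$ is the order type of a well-order in $\M$. This proves the first assertion. It also shows that the sets coded by reals in $\M$ are exactly the members of $\bigcup_{x\in\M}L_\lambda[x]$. Being a $\beta$-model, $\M$ interprets this structure in the usual way. Its constructible universe is $L_\lambda$, whose infinite cardinals are the $\aleph_j$. So $\M$ can speak uniformly of $\kappa_\sigma$, $D_j$ and $L_\lambda[x]$.

For $a\in\M$ we have
\[
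a\in\tau[Y]\iff\exists x\in\M\ \forall\sigma\subset a\ (\kappa_\sigma\text{ is not a cardinal in }L_\lambda[x]).
\]
The forward direction is \eqref{eq-collapse}. For the converse, suppose $a\notin\tau[Y]$ and $x\in W[P,Y_0]$ with $Y_0$ finite and closed, and apply Claim \ref{claim-cardinals} to a long initial segment of $a$. Thus $\tau[Y]$ is definable. Since $Y$ is dense in $2^\omega$, the tree $P$ is the set of initial segments of members of $\tau[Y]$. So $P$, $\tau$ and $Y$ are definable.

\begin{claim}
\label{claim-definable}
Every real in $\M$ is definable in $\M$ without parameters.
\end{claim}

The labels of the nodes of $F_c$ are exactly the labels listed in basic generators. Ordered by extension, they form a definable copy of $F_c$. A node has rank at least $\omega(k+1)$ if and only if, for every $h$, it has a descendant $h$ steps away of rank at least $\omega k$. So for each fixed $k$, the property of having rank at least $\omega k$ is definable. And $c_n(i)=1$ if and only if the root of level $\langle n,i\rangle$ has rank at least $\omega(n+1)$.

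\begin{claim}
\label{claim-unique}
$\M$ is the only $\omega$-model of $\Th(\M)$.
\end{claim}

Let $K(y,s,j)$ be the set of successors of $y$ all of whose entries $s'$ satisfy $D_j(s')=D_j(s)$. Using the definitions from Claim \ref{claim-Y}, the following are sentences true in $\M$.
\begin{enumerate}
\item[(a)] Every generator is trivial, or basic of some level, or a successor of a generator of smaller depth. The set of trivial generators is countable, and so is the set of basic generators of each level.
\item[(b)] For each generator $y$ there is $s$ such that every successor of $y$ belongs to some $K(y,s,j)$, and every $K(y,s,j)$ is countable.
\item[(c)] Every real is constructible from $P$ and a finite sequence of generators. For each such sequence, the set of reals so constructible is countable.
\end{enumerate}
For (a), the basic generators of level $m$ all lie in $W[y^*]$, where $y^*$ lists the whole of $F^m_c$. For (b), take $s=s^{\tau(y)}_{o_0}$. By Lemma \ref{lem-generic}(3), $K(y,s,j)$ is the set of successors whose leaves lie in $B_j$. These all lie in $W[y^*]$, where $y^*$ is a successor that lists all the leaves of $B_j$. In each case, and in (c), countability follows from Claim \ref{claim-Y}.

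Now let $\N$ be an $\omega$-model of $\Th(\M)$. The theory specifies the members of each definable real, so $\M\preceq\N$ by Claim \ref{claim-definable}. If a formula with parameters in $\M$ defines a set that is countable in $\M$, then by elementarity it has no solutions in $\N\setminus\M$. So by (a), every generator of depth $0$ in the sense of $\N$ belongs to $\M$. If $y\in Y$, choose $s\in\M$ as in (b). Each successor of $y$ in $\N$ lies in $K(y,s,j)^{\N}$ for some $j<\omega$, and hence in $\M$. By induction on depth, all generators of $\N$ belong to $\M$. By (c), $\N=\M$.

\begin{claim}
\label{claim-comprehension}
$\M$ satisfies the comprehension scheme.
\end{claim}

Let $\varphi$ have depth $k$, let $z\in\M$, and put $X=\{n:\M\vDash\varphi(n,z)\}$. Choose a finite closed $Y_0\subseteq Y$ with $z,c_0,\dots,c_{k-1}\in W[P,Y_0]$. Choose an even $m\geq2$ such that the basic generators in $Y_0$ have level at most $m$ and all leaves in the addresses of members of $Y_0$ lie in $B_m$. Let $d$ agree with $c$ at all $e\leq m$ and all $\langle n,i\rangle$ with $n<k$, and let it be zero elsewhere. Then $d\in W[P,Y_0]$, and Lemma \ref{lem-hiding} gives
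\[
X=\{n:\M_d(G)\vDash\varphi(n,z)\}.
\]

The reals $d$ and $z$ occupy certain positions in the order of constructibility relative to $P$ and the members of $Y_0$, listed in some fixed order. Let $\dot d$ and $\dot z$ name the sets in those positions relative to the generic perfect tree and the generators with the same addresses. Let $\Phi(n)$ be the sentence of the forcing language saying that $\dot d$ is a real, $\dot z\in\M_{\dot d}(\dot G)$, and $\M_{\dot d}(\dot G)\vDash\varphi(n,\dot z)$. So $n\in X$ if and only if $\Phi(n)$ holds of $G$. By Remark \ref{rem-invariance}:
\begin{quote}
$(*)$ Applying one of the automorphisms considered there to a generic does not change the truth value of $\Phi(n)$, provided it does not change the generators with these addresses.
\end{quote}

Let $\bA_m$ be the part of $\bA$ that adds $P$ and $r\res F^m_c$. If a condition decides $\Phi(n)$, then so does its restriction to $\bT_m\times\bA_m$. Indeed, given an extension $q$ of the restriction, we can fix $B_m$, the spine and $F^m_c$ pointwise while moving the finitely many other coordinates of the condition off those of $q$. The result is compatible with $q$, and by $(*)$ it makes the same decision.

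Since $m$ is even, Lemma \ref{lem-factor} applies to $\bT_m\times\bA_m$. In the first step of the factorization, choose for each $n$ a maximal antichain of the second step whose members decide $\Phi(n)$. Let $E_n$ be the set of its members that force $\Phi(n)$. Each $E_n$ has size at most $\aleph_m$, so $\langle E_n\rangle_{n<\omega}\in W$. The members of $E_n$ have their upper parts in $H$, and if $n\in X$ then $G$ meets $E_n$.

Say that $(p,u)\in\bT_m\times\bA_m$ \emph{fits} if $u$ is in the generic filter on $\bA_m$ and $f^{\tau(y)}_t$ obeys $p^{\tau(y)}$ at $t$, for all $y\in Y_0$ and $t\in B_m$. Enlarge $Y_0$ to a finite set $Y_1\subseteq Y$ by adding a basic generator that lists $F^m_c$ and, for each $y\in Y_0$, a successor that lists the leaves of $B_m$. The set of conditions that fit belongs to $W[P,Y_1]$. So it suffices to prove that
\[
X=\{n:\text{some member of $E_n$ fits}\}.
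\]

The inclusion from left to right holds because conditions in $G$ fit. Conversely, suppose that $(p,u)\in E_n$ fits. Let $q\in\bT$ extend the upper part of $p$. Let $b(q)$ be the Boolean value of ``$p$ and $q$ are incompatible in $\bQ(\dot a)$.'' Choose a sibling of $o_m$ such that $q$ is forced to be trivial at and below it. Let $\pi^q$ be an involution of $I$ that exchanges $B_m$ with the subtree of this sibling and fixes all other nodes. Then
\[
\rho^q:=(\pi^q)_{b(q)}
\]
is an involution of $\bT$, and $\rho^q(p)$ is compatible with $q$. Off $b(q)$ this holds by definition. On $b(q)$, the two supports meet only at nodes $o_i$ with $i>m$, where $q$ extends $p$.

The common extensions of $q$ and $\rho^q(p)$, as $q$ varies, are dense below the upper part of $p$, which lies in $H$. So there is $q\in H$ with $\rho^q(p)\in H$. Put $H'=\rho^q[H]$. Then $p\in H'$, so $\Phi(n)$ holds of $(H',P,r)$.

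Let $y\in Y_0$ and $a=\tau(y)$. The functions $f^a_t$ obey $q^a$ everywhere. They also obey $p^a$ everywhere, because $(p,u)$ fits and the upper part of $p$ is in $H$. So $p^a$ and $q^a$ are compatible, and $a\notin b(q)$. Hence $H$ and $H'$ give the same functions $f^a_t$. By induction on depth, they give the same generators at the addresses of the members of $Y_0$. By $(*)$, $\Phi(n)$ holds of $G$, and so $n\in X$.
\end{proof}

\countable*

\begin{proof}
Let $\chi$ be the conjunction of (a), (b) and (c) from Claim \ref{claim-unique}. Then $\M\vDash\Z+\chi$. In any $\omega$-model of $\Z+\chi$, an induction using (a) and (b) shows that there are only countably many generators of each depth. By (c) the model is countable.
\end{proof}

\begin{remark}
If $\aleph^L_{\omega+2}$ is countable, for instance if $0^\sharp$ exists, then we may take $W=L$. By Shoenfield absoluteness $\M$ is then a $\beta_2$-model. This strengthening is not provable in $\ZFC$. If $V=L$, every $\beta_2$-model of $\Z$ believes that all reals are constructible. It therefore satisfies $\AC$ \cite[\S VII.6]{Simpson}, and Theorem \ref{thm-classical} applies.
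\end{remark}

\section{Separating $\beta_n$-Models from $\beta_{n+1}$-Models}
\label{sec-sep}

We now turn to the question of Lutz and Walsh. The notation of \S\ref{sec-main} is no longer in force.

\separation*

\subsection{Counterexamples}

The first part is a short consequence of the basis theorems.

\begin{proposition}
\label{prop-basis}
Suppose that $k\geq2$ and that, for every real $z$, every nonempty $\Sigma^1_k(z)$ set of reals has a $\Delta^1_k(z)$ member. Then the $\Delta^1_k$ reals form a $\beta_k$-model which is the only $\omega$-model of its theory.
\end{proposition}

\begin{proof}
The set $\M$ of $\Delta^1_k$ reals is closed under joins and $\Delta^1_k$ reducibility, so it is a $\beta_k$-model by the Tarski--Vaught test. Let $U(e,i)$ be a universal $\Sigma^1_k$ formula. Then $\M$ believes that every real has the form $\{i:U(e,i)\}$. Its theory also specifies which instances of $U$ hold and for which $e$ this set exists. So the theory determines the reals of any of its $\omega$-models.
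\end{proof}

The hypothesis holds for $k=2$ in $\ZFC$, for all $k\geq2$ if $V=L$, and for all even $k$ under projective determinacy \cite{Moschovakis}. The conclusion refutes $\Sep_n$ for all $n<k$. This proves Theorem \ref{thm-sep}(1).

\subsection{A forcing with a shift}

Fix $n\geq2$. We will force $\Sep_n$ over any model $V$ of $\ZFC$ with the following properties.
\begin{enumerate}
\item[(H1)] There is a well-order of the reals of type $\omega_1$ such that the set of codes for its proper initial segments is lightface $\Sigma^1_n$.
\item[(H2)] $\Sigma^1_n$ formulas with real parameters are absolute between $V_1$ and $V_2$ whenever $V\subseteq V_1\subseteq V_2$ are models of $\ZFC$ and $V_2$ is a ccc extension of $V$ by a forcing of size $\aleph_1$.
\end{enumerate}
For $n=2$, $L$ has these properties. For $n\geq3$, the large cardinals in Theorem \ref{thm-sep}(3) give the canonical inner model $M_{n-2}$ with $n-2$ Woodin cardinals. It satisfies (H1) by \cite{Steel95}. It satisfies (H2) because $n-3$ Woodin cardinals with a measurable above give $\Sigma^1_n$ absoluteness for small forcing \cite{MSol,MSteel}, and survive small forcing. See also \cite[\S4]{Hoffelner}.

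Our aim is an extension $V[x]$ with a proper inner model that is generic for the same forcing. The theory of every $\beta_{n+1}$-model of $V[x]$ will lie in $V$, and so will be realized in the inner model. But the inner model will omit a real that belongs to every $\beta_{n+1}$-model.

Write $b^{+i}$ for the real $j\mapsto b(i+j)$, and $=^*$ for equality with finitely many exceptions. A \emph{scheme} is a partial function $e$ on $\omega$, with coinfinite domain, whose values are clopen subsets of $2^\omega$ not containing the zero sequence. For $i\in\dom e$, let $e[b](i)=1$ if $b^{+i}\in e(i)$, and let $e[b](i)=0$ otherwise.

We define schemes $e_\alpha$ and models $N_\alpha$ for $\alpha<\omega_1$. Let $N_\alpha$ be a countable transitive model of $\ZFC^-$ containing the $\alpha$th real and $\langle e_\beta,N_\beta\rangle_{\beta<\alpha}$. Put $e_0=\emptyset$. For $\alpha>0$, let $\bE_\alpha$ consist of the pairs $(e,r)$ where $r<\omega$ and $e$ is a scheme with $e=^*e_\beta$ for some $\beta<\alpha$. Put $(e',r')\leq(e,r)$ if $e'\supseteq e$, $r'\geq r$ and $e'\res r=e\res r$. Let $e_\alpha$ be the union of the schemes in a filter on $\bE_\alpha$ that is generic over $N_\alpha$. By density it is a scheme, and it extends each earlier $e_\beta$ with finitely many exceptions. We always choose the objects with least codes in the well-order from (H1).

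Consider points $x=(a,\langle w_k\rangle_{k<\omega})$ of $2^\omega\times(2^\omega)^\omega$. We call $w_k$ the $k$th \emph{row} of $x$. Let
\[
K(e,m,r)=\{x:w_k(i)=e[a^{+k}](i)\text{ for all $k<m$ and $i\in\dom e\setminus r$}\}.
\]
Any point can be \emph{adjusted} to lie in $K(e,m,r)$ by resetting the values $w_k(i)$ mentioned in this definition. Let $\bS_\alpha$ be the set of nonempty finite intersections of clopen sets and sets $K(e_\beta,m,r)$ with $\beta<\alpha$. Let $\bS=\bigcup_\alpha\bS_\alpha$, ordered by inclusion. Conditions are compatible just in case they intersect. If $e=^*e_\beta$ with $\beta<\alpha$, then $K(e,m,r)\in\bS_\alpha$, since finitely many of its constraints can be absorbed into a clopen set. By compactness, a generic filter is the set of conditions containing a unique point, which we call generic.

Call a condition \emph{simple} if it has the form $U\cap K(e_\beta,m,r)$, where $U$ is a nonempty clopen set that does not depend on the values $w_k(i)$ with $i\geq r$. Adjusting a point of $U$ then gives a point of the condition. If $q\in\bS_{\beta+1}$, then $q\cap K(e_\beta,m,r)$ is simple for all large $m$ and $r$. So the simple conditions are dense.

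Say that $w$ is a \emph{witness} for $b$ if, for each $\alpha<\omega_1$, we have $w(i)=e_\alpha[b](i)$ for all but finitely many $i\in\dom e_\alpha$. This is unaffected by finite changes to $w$ or $b$. Finally, let $S(a,\langle w_k\rangle_k)=(a^{+1},\langle w_{k+1}\rangle_k)$.

\begin{lemma}
\label{lem-shift}
The forcing $\bS$ is $\sigma$-centered. Flipping finitely many bits induces an automorphism of $\bS$, and any two conditions can be made compatible in this way. If $x=(a,\langle w_k\rangle)$ is generic over $V$, then:
\begin{enumerate}
\item $a$ is a Cohen real, and $w_k$ is a witness for $a^{+k}$;
\item $Sx$ is generic over $V$, and $w_0\notin V[Sx]$.
\end{enumerate}
\end{lemma}

\begin{proof}
A finite flip preserves $K(e,m,r)$ for large $r$, so it maps conditions to conditions. No value of a scheme contains the zero sequence, so adjusting a point with finitely many ones gives another such point. Hence every condition contains such a point. This proves the first two sentences. For (1), the first coordinates of the points of a simple condition form a clopen set, so $a$ is a Cohen real. The rest of (1) is immediate by density.

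For (2), let $p=U\cap K(e,m+1,r)$ be simple. Then $S[p]=S[U]\cap K(e,m,r)$ is simple. Given a dense open set, choose in it a simple $q=U'\cap K(e',m',r')\subseteq S[p]$ such that $m'\geq m$, $r'\geq r$, and $e'$ extends $e$ beyond $r'$. Lift a point of $q$ to $p$ and adjust its row $0$. This shows that $p\cap S^{-1}[U']\cap K(e',m'+1,r')$ is a condition, and $S$ maps it into $q$. So $Sx$ is generic. Finally, if $i\geq r$ and $i\notin\dom e$, then flipping $w_0(i)$ fixes both $p$ and $Sx$. So $p$ cannot force $w_0$ to be the value of a given name at $Sx$.
\end{proof}

Say that $(e,r)$ \emph{guarantees} a property if it holds of every scheme $e^*\supseteq e$ with $e^*\res r=e\res r$.

\begin{lemma}
\label{lem-seal}
Let $0<\alpha<\omega_1$.
\begin{enumerate}
\item If $(e,r)\in\bE_\alpha$ and $q\in\bS_\alpha$ meets $K(e,m,r_0)$, then some extension of $(e,r)$ guarantees that $q$ meets $K(e^*,m,r_0)$.
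\item If $D\in N_\alpha$ is a predense subset of $\bS_\alpha$, then $D$ is predense in $\bS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\beta<\alpha$ and $r'\geq r,r_0$ so that, beyond $r'$, the scheme $e_\beta$ extends $e$ and all schemes used in $q$. Take $r'$ so large that the clopen part of $q$ does not depend on any $w_k(i)$ with $i\geq r'$. Then $(e\cup e_\beta\res[r',\infty),r')$ works. Indeed, given $e^*$, take a point of $q\cap K(e,m,r_0)$ and adjust it to lie in $K(e^*,m,r')$. The result is in $q\cap K(e^*,m,r_0)$.

For (2), we show by induction on $\gamma\geq\alpha$ that $D$ is predense in $\bS_\gamma$. Limit stages are trivial. At stage $\gamma+1$ it suffices to consider a simple condition $p=U\cap K(e_\gamma,m,r_0)$. For every $(e,r)\in\bE_\gamma$, the set $U\cap K(e,m,r_0)$ is in $\bS_\gamma$, so it meets some $d\in D$. By (1), an extension of $(e,r)$ guarantees that $d\cap U$ meets $K(e^*,m,r_0)$. Since $D\in N_\gamma$ and $e_\gamma$ is generic over $N_\gamma$, it follows that $p$ meets a member of $D$.
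\end{proof}

From now on, fix a generic $x=(a,\langle w_k\rangle)$.

\begin{lemma}
\label{lem-rigid}
In $V[x]$, if $b$ is not eventually zero and $w$ is a witness for $b$, then $b=^*a^{+k}$ and $w=^*w_k$ for some $k$.
\end{lemma}

\begin{proof}
Suppose first that $b\neq^*a^{+k}$ for all $k$. Choose names $\dot b,\dot w$ so that the trivial condition forces this, and forces that $\dot b$ is not eventually zero. For each $l$, fix a maximal antichain $A_l$ deciding the first $l$ bits of $\dot b$, $\dot w$, $\dot a$ and the first $l$ rows. Choose $\alpha>0$ so that all $A_l$ are contained in $\bS_\alpha$ and the sequence of antichains, with their decisions, is in $N_\alpha$. For $h<\omega$, let $D_h\in N_{\alpha+1}$ be the set of $d\in\bigcup_lA_l$ whose decisions imply that $\dot w(i)\neq e_\alpha[\dot b](i)$ for some $i\in\dom e_\alpha\setminus h$.

We show that $D_h$ is predense in $\bS_{\alpha+1}$. Let $p=U\cap K(e_\alpha,m,r_0)$ be simple and let $(e,r)\in\bE_\alpha$. Pick $i\geq h,r$ outside $\dom e$. It is forced that the zero sequence, $\dot b^{+i}$ and the reals $\dot a^{+(i+k)}$ for $k<m$ are pairwise distinct. So $U\cap K(e,m,r_0)$ meets some $d\in A_l$, with $l>i,m$, that decides enough bits to tell them all apart. Choose a clopen set $C$ omitting zero so that the decisions of $d$ imply
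\[
\dot a^{+(i+k)}\in C\iff\dot w_k(i)=1\quad(k<m),\qquad\dot b^{+i}\in C\iff\dot w(i)=0.
\]
Then $d\cap U$ meets $K(e\cup\{(i,C)\},m,r_0)$. Apply Lemma \ref{lem-seal}(1) to the condition $(e\cup\{(i,C)\},r)$. By the genericity of $e_\alpha$, we conclude that $p$ meets a member of $D_h$. By Lemma \ref{lem-seal}(2), every $D_h$ is predense in $\bS$. So $w$ is not a witness for $b$, a contradiction.

Thus $b=^*a^{+k}$ for some $k$, and both $w$ and $w_k$ are witnesses for $b$. The set $Z$ where they differ has finite intersection with each $\dom e_\alpha$. Suppose that $Z$ is infinite, and choose a name $\dot Z$ that is forced to be infinite. Repeat the argument with $A_l$ also deciding $\dot Z\cap l$, and with $D_h$ consisting of the $d$ that put some $i\in\dom e_\alpha\setminus h$ into $\dot Z$. This time choose $d$ and $i\geq h,r$ together, so that $d$ decides $i\in\dot Z$ and tells apart zero and the $m$ shifts of $\dot a$. If $i\notin\dom e$, add a pair $(i,C)$ satisfying the first of the displayed requirements. As before, every $D_h$ is predense. So $Z\cap\dom e_\alpha$ is infinite, a contradiction.
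\end{proof}

\subsection{Correct models in the extension}

We need the following bounds on complexity in $V[x]$.

\begin{lemma}
\label{lem-complexity}
In $V[x]$, the relation $u\in V[z]$ between reals is $\Sigma^1_n$. The statements ``$x'$ is $\bS$-generic over $V$'' and ``$g$ is a Cohen real over $V[z]$'' are $\Pi^1_n$.
\end{lemma}

\begin{proof}
Consider the $\Sigma^1_n$ formula from (H1). Its solutions code ordered sets of reals, and of any two of these, one is an initial segment of the other. This is a $\Pi^1_n$ statement, so it persists to $V[x]$. The old solutions also persist and $\omega_1$ is preserved. Hence every solution in $V[x]$ codes a proper initial segment of the well-order of $V$.

It follows that the set of reals of $V$ is $\Sigma^1_n$. So is the set of codes for the pairs $(N_\alpha,\langle e_\beta\rangle_{\beta<\alpha})$, since checking that the recursion makes the least choices within a coded initial segment is $\Sigma^1_2$.

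By the ccc, $u\in V[z]$ if and only if $u=f(z)$ for some Borel function $f$ coded in $V$. This gives the first and last assertions. By the ccc and Lemma \ref{lem-seal}(2), $x'$ is generic if and only if $x'\in\bigcup D$ whenever $\alpha>0$ and $D\in N_\alpha$ is a predense subset of $\bS_\alpha$.
\end{proof}

\begin{lemma}
\label{lem-theory}
In $V[x]$, let $\M$ be a countable $\beta_{n+1}$-model. Then $w_0\in\M$ and $\Th(\M)\in V$.
\end{lemma}

\begin{proof}
Let $J=\M\cap V$. By correctness, each member of $J$ is listed in a code for an initial segment that lies in $\M$. So $J$ is a proper initial segment of the well-order, and $J\in V$. Let $J[z]$ be the set of images of $z$ under Borel functions coded in $J$. By correctness again, $\M\cap V[z]=J[z]$ for all $z\in\M$.

By Lemma \ref{lem-complexity}, $\M$ contains a generic point. By Lemma \ref{lem-rigid}, its first coordinate is a finite variant of some $a^{+k}$. So $a\in\M$. Then, for each $z\in\M$, the model contains a generic $x'$ with first coordinate $a$ such that $z\in V[x']$, because the existence of such an $x'$ is a true $\Sigma^1_{n+1}$ statement. No two of the reals $a^{+k}$ are eventually equal. So by Lemma \ref{lem-rigid}, each row of any such $x'$ is a finite variant of the corresponding row of $x$. In particular $w_0\in\M$.

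Suppose first that $\M\subseteq V[z]$ for some $z\in\M$. Choosing $x'$ as above, we have $\M=J[x']$. The theory of $J[x']$ is unchanged by finite flips of $x'$. By Lemma \ref{lem-shift} it is decided by the trivial condition, so it belongs to $V$.

Otherwise, fix any generic $x'\in\M$ with first coordinate $a$. Let $z\in\M$ compute $x'$. We claim that $V[x]$ is a Cohen extension of $V[z]$. It is a proper extension, and it is generic for a quotient of the completion of $\bS$, in which the nonzero images of conditions from $\bS$ are dense. Work below an element of the quotient which forces that the generic point has first coordinate $a$ and that its rows are finite variants of those of $x'$. There are then countably many possible values for the first $m$ rows, for each $m$. A condition in $\bS$ depends on only finitely many rows, so the Boolean values of these possibilities form a countable dense set. This proves the claim.

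Hence for each $u\in\M$ there is a Cohen real $g$ over $V[z]$ with $u\in V[z,g]$. By Lemma \ref{lem-complexity}, there is such a $g$ in $\M$. Running through an enumeration of $\M$, we obtain
\[
\M=\bigcup_iJ[x',g_0,\dots,g_{i-1}],
\]
where each $g_i$ is a Cohen real over $V[x',g_0,\dots,g_{i-1}]$.

Regard the theory of this union as a function of an arbitrary sequence $\langle g_i\rangle$. It is a Borel function coded in $V[x']$, and its value is unchanged if each $g_i$ is replaced by a finite variant. So it has a constant value $T(x')$ on the intersection of a sequence of dense open sets $O_j$ coded in $V[x']$. Some sequence of finite variants of our $g_i$ lies in this intersection. To see this, suppose we have fixed variants of $g_0,\dots,g_{i-1}$. They are mutually generic over $V[x']$, so the section of the next set $O_j$ above them is dense and open. We can enter it by making finite changes to finitely many further $g$'s.

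Thus $\Th(\M)=T(x')$. The value $T(x')$ is defined in $V[x']$ from $J$ and $x'$, and is unchanged by finite flips of $x'$. As before, it belongs to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sep}(2) and (3)]
We show that $\Sep_n$ holds in $V[x]$. Suppose that a theory $T\in V[x]$ has a $\beta_n$-model and that all of its $\beta_n$-models are $\beta_{n+1}$-models. By the L\"owenheim--Skolem theorem it has a countable one, $\M$. By Lemma \ref{lem-theory}, $T^*=\Th(\M)$ belongs to $V$.

By the homogeneity in Lemma \ref{lem-shift}, the trivial condition forces that $T^*$ has a countable $\beta_n$-model. Since $Sx$ is generic, there is such a model $\N$ in $V[Sx]$. By (H2), $\N$ is a $\beta_n$-model of $T$ in $V[x]$. But $w_0\notin V[Sx]$, so by Lemma \ref{lem-theory}, $\N$ is not a $\beta_{n+1}$-model. This is a contradiction.
\end{proof}

We do not know whether large cardinals are needed for the consistency of $\Sep_n$ when $n\geq3$, or whether $\Sep_n$ can hold for all $n\geq2$ at once.

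\end{document}
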